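# Finite-sample $K$-sample tests with an arbitrary statistic under unequal censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation test controls the type I error for any statistic and any sample size. With right-censored data this guarantee is lost once the groups are censored differently. This work restores it. After a random thinning of the data, the group labels of the remaining failures can be resampled independently. The resulting test has size at most $\alpha$ for every statistic, every sample size and all failure and censoring distributions. Up to Monte Carlo rounding its size is at least $\alpha-\delta$, where $\delta$ is a chosen slack. When a fixed fraction of each group is at risk at the end of the study, only $O\{(n\log(1/\delta))^{1/2}\}$ failures are discarded. For an arbitrary class of alternatives, a single valid test with $m+r$ subjects per group attains the maximin power of an oracle that has $m$ subjects per group and knows the censoring distributions, up to a loss of $\exp(-cr^2/m)$. This bound is sharp except for the constant $c$. The validity result extends to left-truncated data.

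**Keywords:** Finite-sample validity; Non-proportional hazards; Partial likelihood; Permutation test; Right censoring; Thinning.

## 1. Introduction

The logrank test can miss large differences between survival distributions whose hazards cross. Many statistics have been designed for such alternatives, including adaptively weighted logrank statistics (Yang and Prentice, 2010), kernel statistics (Fernández and Rivera, 2021) and the sample-space partition statistics, called KONP, of Gorfine, Schlesinger and Hsu (2020). Each needs a reference distribution. Under equal censoring, permuting the group labels supplies one. Under unequal censoring the observations are not exchangeable, which Gorfine et al. single out as one of their two main obstacles.

Several remedies exist. Studentized permutation tests are asymptotically valid for weighted logrank statistics (Neuhaus, 1993; Ditzhaus and Friedrich, 2020). The conditional tests of Halperin, Ware and Wu (1980) and the artificial censoring of Jennrich (1984) can lose considerable efficiency. Heinze, Gnant and Schemper (2003), following Mantel (1966), redraw the label of each failure with the risk sets held fixed. This is an approximation, because later risk sets depend on earlier labels. Wang, Lagakos and Gray (2010) impute failure and censoring times from Kaplan–Meier (KM) estimates. KONP uses their method, and its level was examined by simulation. Test martingales (ter Schure et al., 2024; de Roos and Jacobs, 2026) are valid at every sample size, but they prescribe the form of the statistic. None of these methods combines finite-sample validity, a free choice of statistic and a negligible loss of information.

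In this work we construct a resampling procedure with all three properties.

- It is valid for every statistic, with no condition on the failure or censoring distributions (Theorem 1).
- It can produce ordinary censored samples, so KONP and other existing statistics apply unchanged (Theorem 2).
- For every class of alternatives, ignorance of the censoring distributions costs a number of subjects of order $n^{1/2}$, and in general no fewer will do (Theorems 3 and 4).

Thinning a point process is classical (Lewis and Shedler, 1979), and Schoenberg (2003) used it to obtain Poisson residuals when the conditional intensity is specified. Here all hazards are unknown. The new step is to thin against a forecast of the risk sets that is accurate to order $n^{1/2}$ and yet reveals nothing about the labels of the retained failures.

## 2. $K$-sample tests based on thinned risk sets

### 2.1 Motivation and Notation

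Group $k=1,\ldots,K$ has $n_k$ subjects, and $n=\sum_k n_k$. A subject in group $k$ has a failure time $X$ with survival function $S_k$ and a censoring time $C$ with survival function $G_k$. All these variables are independent and take values in $(0,\infty]$. We observe $T=\min(X,C)$ and $\Delta=I(X\le C)$ over a fixed period $[0,\tau)$, where $\tau\le\infty$. The null hypothesis is $H_0:S_1=\cdots=S_K$, with $G=(G_1,\ldots,G_K)$ unrestricted.

Call a survival function *regular* if on $[0,\tau)$ it has a hazard function with a finite integral. The hazards of regular $S_k$ and $G_k$ are denoted by $\lambda_k$ and $g_k$. Values at $\tau$ are understood as left limits.

Let $R_k(t)$ be the number of subjects in group $k$ with $T>t$. Under $H_0$, a failure at $t$ belongs to group $k$ with probability proportional to $R_k(t-)$. One cannot condition on the whole path of $R_k$, since its jumps disclose the labels. For this reason the likelihood of Cox (1972, 1975) is partial and not conditional. We shall replace $R_k$ by a slightly smaller *exposure* that is computed without the labels of the failures.

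Fix a level $\alpha\in(0,1)$, a margin $\varepsilon\in(0,1/2]$ and a floor $q\ge2$. Put
$$
L=\max\{1,\log(\max_k n_k/q)\},\qquad \delta=2K\exp\left\{-\frac{(q-1)\varepsilon^2}{8L}\right\}. \tag{1}
$$
For $B$ resamples, let $\alpha'=\lfloor(\alpha-\delta)(B+1)\rfloor/(B+1)$. We assume that $\alpha'>0$.

### 2.2 The Thinning Procedure

Process the observations with $T<\tau$ in increasing order of time. At a tie, take failures before censorings, in random order within each type. Maintain quantities $\widehat S,\widehat G_1,\ldots,\widehat G_K$, all starting at 1. The exposure of group $k$ is
$$
E_k=\begin{cases}e^{-\varepsilon}n_k\widehat S\,\widehat G_k&\text{if this number is at least } q,\\ 0&\text{otherwise.}\end{cases}
$$
Let $E=\sum_kE_k$, and call group $k$ *active* while $E_k>0$. Each observation is handled as follows, using the values just before it.

1. A failure in group $k$ is retained with probability $E_k/R_k$. If it is retained, multiply $\widehat S$ by $1-1/E$.
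2. A censoring in an active group $k$ is retained with probability $q/R_k$. If it is retained, multiply $\widehat G_k$ by $1-1/q$.

After each observation, check that
$$
E_k\le R_k\le e^{2\varepsilon}E_k\qquad\text{for every active group } k. \tag{2}
$$
If (2) fails, stop and declare an *alarm*. Until then, all the retention probabilities are at most 1.

The update of $\widehat S$ ignores the group of the failure. Censorings are retained at rate $qg_k$, whatever the size of the risk set, so they do not disclose earlier labels either. The same subjects can therefore serve both to estimate $G$ and to test $H_0$.

By (2), a failure in an active group is retained with probability at least $e^{-2\varepsilon}$. A group becomes inactive only when fewer than $e^{2\varepsilon}(q+2)$ of its subjects remain. Suppose that the groups have comparable sizes and a fixed fraction of each is at risk at $\tau$. Then $q$ can be proportional to $n$, and the number of discarded failures is of order $\varepsilon n\asymp\{n\log(1/\delta)\}^{1/2}$. If the risk sets may run out, the choice $q=n^{2/3}$ discards $O(n^{2/3})$ failures, up to logarithmic factors.

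### 2.3 The Resampling Procedure

Suppose there is no alarm. Let $t_1\le\cdots\le t_J$ be the retained failure times and $\xi^0=(\xi^0_1,\ldots,\xi^0_J)$ their group labels. The *frame* $W$ is the ordered list of retained observations, with the labels of the failures erased. It determines $E_{kj}$, the exposure of group $k$ just before the $j$th retained failure.

Draw label vectors $\xi^1,\ldots,\xi^B$, with all entries independent and
$$
\operatorname{pr}(\xi_j^b=k)=E_{kj}\Big/\sum_lE_{lj}.
$$
Let $Q_b=Q(W,\xi^b)$ for $b=0,\ldots,B$. Here $Q$ is any measurable statistic, and each evaluation may use fresh random numbers. Let $p$ be the rank of $Q_0$ from the top, with ties broken at random, divided by $B+1$. The *thinned test* rejects $H_0$ if there is an alarm or if $p\le\alpha'$.

The proofs of all results are in the Supplementary Materials.

**Theorem 1.**

*(a) Under $H_0$, for arbitrary failure and censoring distributions and any statistic $Q$,*
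$$
\operatorname{pr}(\text{alarm})\le\delta,\qquad \alpha'\le\operatorname{pr}(\text{reject } H_0)\le\alpha .
$$

*(b) Let the distributions be regular, with $H_0$ true or false. On an enlarged probability space there is a pair $(\widetilde W,\widetilde\xi)$ that equals $(W,\xi^0)$ whenever there is no alarm. Given $\widetilde W$, the labels $\widetilde\xi_j$ are independent, and*
$$
\operatorname{pr}(\widetilde\xi_j=k\mid\widetilde W)=\frac{E_{kj}\lambda_k(t_j)}{\sum_lE_{lj}\lambda_l(t_j)}, \tag{3}
$$
*where the times and exposures are those of $\widetilde W$.*

Thus for $(\widetilde W,\widetilde\xi)$ the partial likelihood is a true conditional likelihood. Since an alarm leads to rejection, the power at every regular alternative is at least that of the level-$\alpha'$ Monte Carlo test in the multinomial model (3).

One might hope to make the true and resampled labels exactly exchangeable, with no alarm and no slack. The next result shows that this can cost half of the sample.

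**Proposition 1.** *Let $K=2$ and $\tau=\infty$. Consider any randomized rule that selects observed failures at distinct times $t_1<\cdots<t_J$ and reports these times, their true labels $\xi^0$, and further label vectors $\xi^1,\ldots,\xi^B$. Suppose that under every null distribution the law of the output is invariant to permutations of $\xi^0,\ldots,\xi^B$. If $X\in\{1,\ldots,I\}$ and $C\in\{1/2,3/2,\ldots,I+1/2\}$ for some integer $I$, then almost surely there are at most $\min(n_1,n_2)$ indices $j$ at which $\xi_j^0,\ldots,\xi_j^B$ are not all equal.*

### 2.4 Computation Time

Thinning takes $O(n\log n+nK)$ operations. Each resample takes $O(nK)$ operations and one evaluation of $Q$, much as in an ordinary permutation test.

## 3. Power

Throughout this section all distributions are regular.

### 3.1 Reconstructed Samples

Most statistics are defined for ordinary censored samples, so we convert each $(W,\xi^b)$ into such a data set $D_b$. Choose sample sizes $m_k\le e^{-7\varepsilon}n_k$. Choose survival functions $G_k^*$, depending measurably on the path $\widehat G=(\widehat G_1,\ldots,\widehat G_K)$, such that $G_k^*\le e^{2\varepsilon}\widehat G_k$ on $[0,\tau)$. The simplest choice is $G^*=\widehat G$.

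Create $m_k$ artificial subjects in group $k$, with independent censoring times drawn from $G_k^*$. Let $V_k(t)$ count those that have neither failed nor been censored by time $t$. At time $t_j$, put $k=\xi_j^b$. With probability $V_k(t_j-)/E_{kj}$, let one of the artificial subjects at risk in group $k$, chosen uniformly, fail. The reconstruction *breaks down* if $E_k(t)=0$ or $V_k(t)>E_k(t)$ for some $k$ and some $t<\tau$.

The power bounds require only that enough subjects be expected to remain at the end of the study:
$$
m_kS_k(\tau)G_k(\tau)\ge q,\qquad k=1,\ldots,K. \tag{4}
$$

**Theorem 2.** *On an enlarged probability space there are a path $\widetilde G$ and data sets $\widetilde D_0,\ldots,\widetilde D_B$ such that $(\widetilde G,\widetilde D_b)=(\widehat G,D_b)$ whenever there is no alarm and the $b$th reconstruction does not break down. With $G^*$ computed from $\widetilde G$, the following hold.*

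*(a) Given $\widetilde G$, the data set $\widetilde D_0$ consists of $K$ independent random samples of sizes $m_k$, with failure distributions $S_k$ and censoring distributions $G_k^*$. The same is true of $\widetilde D_b$ for $b\ge1$, except that all groups have the failure hazard*
$$
\lambda_0=\sum_kn_k\widetilde G_k\lambda_k\Big/\sum_kn_k\widetilde G_k .
$$

*(b) Under (4), there is an event $\Omega$ of probability at least $1-3\delta$ on which $|\log(\widetilde G_k/G_k)|\le\varepsilon$ on $[0,\tau)$ for all $k$, and either an alarm occurs or the reconstruction of $D_0$ succeeds.*

*(c) Let $Q$ be any statistic for censored samples. Put $Q_b=Q(D_b)$, or $-\infty$ after a breakdown. Under (4), for every real $z$, the thinned test has type II error at most*
$$
\operatorname{pr}\{Q(\widetilde D_0)\le z\}+\operatorname{pr}\{Q(\widetilde D_1)>z\}/\alpha'+3\delta .
$$

*(d) Under (4), if $|\log\{S_k(t)/S_l(t)\}|>6\varepsilon$ for some $k,l$ and $t<\tau$, then the power is at least $1-3\delta$ for every statistic.*

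By (a), the reference data sets are exact null samples even when $H_0$ is false. By (d), if $\varepsilon,\delta\to0$ and (4) holds, the test is consistent against every fixed alternative under which the $S_k$ differ on $[0,\tau)$, whichever statistic is used.

### 3.2 Comparison with an Oracle

Let $\mathcal A$ be any set of $K$-tuples $S=(S_1,\ldots,S_K)$. No smoothness or shape restriction is imposed, and $\mathcal A$ may depend on the sample sizes. An oracle that knows $G$ and has $m_k$ subjects in group $k$ has maximin power
$$
\pi_m(a,G)=\sup_\varphi\ \inf_{S\in\mathcal A}\ \mathbb E_{S,G}\,\varphi .
$$
The supremum is over all tests that have level $a$ under $H_0$ for this particular $G$.

**Theorem 3.** *For every $\mathcal A$ and $a\in(0,1)$ there is a statistic $Q\in\{0,1\}$, not depending on $G$, with the following properties.*

*(a) The test that rejects when there is an alarm or $Q_0=1$ has level $a+\delta$ for all $G$. At every $(S,G)$ that satisfies (4) and has $S\in\mathcal A$, its power is at least $\pi_m(a,G)-4\delta$.*

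*(b) At the same points, the thinned test based on $Q$ has power at least $\pi_m(a,G)-4\delta-a/\alpha'$.*

For example, suppose that $K$ is fixed and (4) holds on $\mathcal A$ with $q/\log(\sum_km_k)\to\infty$. Then $\varepsilon$ and $\delta$ can both tend to zero. Whenever the oracle can make both error probabilities vanish, a thinned test with $\{1+o(1)\}m_k$ subjects per group has power tending to one uniformly over $\mathcal A$. Any detection boundary for known censoring therefore carries over to unknown censoring, with the same leading constant in the sample size.

To find the exact order of the cost, take $K=2$ and fix $\eta>0$. Define
$$
\mathcal L(m,r)=\sup_{\mathcal A}\ \inf_\psi\ \sup_{(S,G)}\ \{\pi_m(\alpha,G)-\mathbb E_{S,G}\,\psi\}_+ .
$$
The oracle has $m$ subjects per group. The test $\psi$ has $m+r$ subjects per group and must have level $\alpha$ for all $G$. The last supremum is over $S\in\mathcal A$ and $G$ with $S_k(\tau)G_k(\tau)\ge\eta$ for $k=1,2$.

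**Theorem 4.** *Let $\alpha\le1/2$ and $\eta\le1/200$. There are positive constants $A$ and $c$, depending only on $\alpha$ and $\eta$, such that*
$$
e^{-65r^2/m}\le\mathcal L(m,r)\le e^{-cr^2/m}\qquad\text{whenever } Am^{1/2}\le r\le m/A .
$$
*In particular, as $m\to\infty$, $\mathcal L(m,r)\to0$ if and only if $r/m^{1/2}\to\infty$.*

Low and Zhou (2007) used extra observations in a similar way to compare density and Poisson experiments.

### 3.3 Logrank-Type Statistics

For familiar statistics, the thinned test agrees in the limit with the usual asymptotic test on the full data. Let $U=(U_1,\ldots,U_K)$ be the logrank process: $n^{1/2}U_k(t)$ is the observed minus the expected number of failures in group $k$ up to time $t$. Its thinned version is
$$
U_k^b(t)=n^{-1/2}\sum_{t_j\le t}\Big\{I(\xi_j^b=k)-E_{kj}\Big/\sum_lE_{lj}\Big\}.
$$
Fix a null distribution, and let each $n_k/n$ have a positive limit. Then $U$ converges weakly to a continuous Gaussian process $U_\infty$ with independent increments (Andersen et al., 1993, Section V.2).

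**Proposition 2.** *Let $\Psi$ be a measurable functional that is continuous in the supremum norm, and suppose $\Psi(U_\infty)$ has a continuous distribution function $H$. Take $Q_b=\Psi(U^b)$. If $\varepsilon,\delta\to0$, $B\to\infty$ and $q\le\min_kn_kS_k(\tau)G_k(\tau)/2$, then $\operatorname{pr}(\text{alarm})\to0$ and*
$$
p=1-H\{\Psi(U)\}+o_p(1),
$$
*both under the null distribution and under every contiguous sequence of alternatives.*

## 4. Left-truncated data

Gorfine et al. (2020) left open how to resample under left truncation. Suppose that each subject has an entry time $T^0<T$, and that subjects are independent and, within each group, identically distributed. Assume that in the filtration of the observed data a subject in group $k$ fails with intensity $I(T^0<t\le T)\lambda_k(t)$, where $\lambda_k$ is integrable on $[0,\tau)$. Entry and censoring times may be dependent, with a different joint law in each group.

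Fix $\delta\in(0,\alpha)$, now a free parameter. Set aside $n_0\le\min_kn_k/2$ subjects from each group, and let $\widehat y_k(t)$ be the fraction of those from group $k$ with $T^0<t\le T$. Use the exposures
$$
E_k(t)=(n_k-n_0)\{\widehat y_k(t)-\kappa\}_+,\qquad \kappa=\{8\log(8K/\delta)/n_0\}^{1/2}.
$$
Among the other subjects, retain a failure at $t$ in group $k$ with probability $E_k(t)$ divided by their number at risk in that group. Declare an alarm if $E_k(t)$ ever exceeds that number. The frame consists of the exposures and the retained times. Resample as in Section 2.3.

**Proposition 3.** *Both conclusions of Theorem 1 hold for this procedure.*

With $n_0\asymp n^{2/3}$, each risk set is reduced by $O[n^{2/3}\{\log(K/\delta)\}^{1/2}]$ subjects with probability at least $1-\delta$.

## 5. Discussion and Conclusions

Under unequal censoring, as without censoring, a statistic can now be chosen for its power alone. Its null distribution need not be known, and it need not have a limit.

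The results have limitations. The test is randomized. The statistic in Theorem 3 is shown to exist but need not be easy to compute. The lower bound in Theorem 4 concerns the worst class of alternatives, and particular classes may cost less.

The constants in (1) are conservative. For two groups of $10^4$ subjects with $q=4000$ and $\delta=0.001$, they require $\varepsilon\approx0.13$. Multiplying the group sizes and $q$ by ten gives $\varepsilon\approx0.04$. For small samples, (1) may not allow $\delta<\alpha$. One can then treat an alarm as a non-rejection and reject when $p\le\alpha$. The proof of Theorem 1 shows that this has level $\alpha$ for every $\varepsilon$ and $q$, but the power guarantees no longer apply. We report no simulations, and good tuning for small samples remains to be studied.

## Supplementary Materials

We use Jacod's formula in the following form (Jacod, 1975; Andersen et al., 1993, Sections II.4.2 and II.7). Suppose a multivariate counting process has no simultaneous jumps and has, in some filtration, intensities $a_i(t)$ that are predictable functions of its own past and are bounded by a deterministic integrable function. Then the intensities determine its law. The density of jumps of types $i_1,i_2,\ldots$ at times $s_1<s_2<\cdots$ is
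$$
\prod_ja_{i_j}(s_j)\exp\Big(-\sum_i\int_0^\tau a_i\Big).
$$

### Two lemmas

Let $h\ge0$ be locally integrable and let $\rho$ be a stopping time. A process $P$ with $P(0)=1$ is an *$h$-process up to $\rho$* if, on $[0,\rho]$, one of the following holds.

- $P(t)=\exp(-\int_0^th)$.
- $P$ changes only at the jumps of finitely many counting processes that have no common jumps. The $i$th has intensity $Z_ih_i$, and at its jumps $P$ is multiplied by $1-1/Z_i$. Here $Z_i\ge q$ is bounded and predictable, $h_i\ge0$, and $\sum_ih_i=h$.

**Lemma 1.** *Let $P_1$ and $P_2$ be $h$-processes up to $\rho$ in the same filtration. They may jump together. Then*
$$
\operatorname{pr}\{P_1(t)\ge e^{\varepsilon}P_2(t)\text{ and }P_1(t)\ge e^{-L}\text{ for some }t\le\rho\}\le\delta/(2K).
$$

*Proof.* Put
$$
w=-\log(1-1/q)\le\frac1{q-1},\qquad x=\frac{\varepsilon}{4L}\le\frac18,\qquad s=\frac xw,\qquad s'=\frac{x+2x^2}{w}.
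$$
Since $\delta<1$, we have $(q-1)\varepsilon^2>8L$, and hence $s'\ge s\ge1$.

If $v\le0$ or $v\ge1$, the function $(1-z)^v$ is convex on $[0,1)$. So $\{(1-z)^v-1\}/z$ is non-decreasing in $z$, with limit $-v$ at zero. For an $h$-process $P$ of either kind, the compensator of $\int d(P^v)/P_-^v$ therefore has density at most $hq(e^{-vw}-1)$.

Let $\Gamma=P_1^{s'}P_2^{-s}$, stopped at $\rho$. Its first factor is non-increasing and its second is non-decreasing, so the cross term in the product rule is non-positive. The compensator of $\int d\Gamma/\Gamma_-$ thus has density at most
$$
hq\,(e^{-x-2x^2}+e^x-2)\le hq\,\{-x-2x^2+\tfrac12(x+2x^2)^2+x+x^2\}\le0 .
$$
Hence $\Gamma$ is a non-negative supermartingale starting at 1. On the event in the lemma, at some time,
$$
\log\Gamma=s\log(P_1/P_2)+(s'-s)\log P_1\ge\frac{x\varepsilon-2x^2L}{w}\ge\frac{(q-1)\varepsilon^2}{8L}.
$$
The maximal inequality for non-negative supermartingales completes the proof. ∎

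Next we continue the thinned data beyond the alarm. This is a device for the proofs only. Assume regular distributions. Give each subject an independent uniform variable, revealed at its exit time, to decide retention. Let $N_k$ and $M_k$ count the retained failures and censorings of group $k$.

Up to and including the time of an alarm, $N_k$ has intensity
$$
R_k(t-)\lambda_k(t)\,\frac{E_k(t-)}{R_k(t-)}=E_k(t-)\lambda_k(t).
$$
Likewise, $M_k$ has intensity $qg_k(t)$ while group $k$ is active. After an alarm, continue all $N_k$ and $M_k$ with these same intensities, using auxiliary independent Poisson random measures and the same updates of $\widehat S$, $\widehat G_k$ and $E_k$. Continue $M_k$ in this way also after group $k$ becomes inactive. This last step changes no exposure, because an inactive group stays inactive.

Let $\widetilde G_k=(1-1/q)^{M_k}$, so that $\widetilde G$ and $M=(M_1,\ldots,M_K)$ determine each other. Let $(\widetilde W,\widetilde\xi)$ be the frame and labels of the continued process, omitting censorings in inactive groups. If there is no alarm, then $(\widetilde W,\widetilde\xi)=(W,\xi^0)$. If in addition all groups stay active, then $\widetilde G=\widehat G$.

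**Lemma 2.** *Given $\widetilde W$, the labels are independent with probabilities (3). Given the entire path of $M$, the process $(N_1,\ldots,N_K)$ has intensities $E_k(t-)\lambda_k(t)$.*

*Proof.* By Jacod's formula, the continued process has density
$$
\Big[\prod_jE_{\widetilde\xi_j}(t_j-)\lambda_{\widetilde\xi_j}(t_j)\ e^{-\sum_k\int E_k\lambda_k}\Big]\times\prod_k\Big[\prod_{s:\,dM_k(s)=1}qg_k(s)\ e^{-q\int g_k}\Big].
$$
The exposures are functions of $\widetilde W$. The labels thus enter only through the product over $j$, which proves the first claim.

For a fixed path of $M$, the first bracket is the density of a counting process with intensities $E_k(t-)\lambda_k(t)$, so it integrates to one. The remaining factor depends only on $M$. The first bracket is therefore the conditional density given $M$. ∎

### Proof of Theorem 1

Part (b) follows from Lemma 2. For (a), first suppose that the distributions are regular, with common failure hazard $\lambda$.

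Fix an initially active group $k$. Let $\rho$ be the first time at which there is an alarm or group $k$ becomes inactive. Put $h=\lambda+g_k$. By (2), $R_k(t-)\ge q$ for $t\le\rho$, so $R_k/n_k$ is an $h$-process up to $\rho$. So is $\widehat S\widehat G_k$: it is multiplied by $1-1/E$ at rate $E\lambda$, with $E\ge q$, and by $1-1/q$ at rate $qg_k$.

If group $k$ causes an alarm, one of these two processes exceeds $e^\varepsilon$ times the other. The group is then active, so the larger process is at least $q/n_k\ge e^{-L}$. Applying Lemma 1 in both directions and summing over $k$ gives $\operatorname{pr}(\text{alarm})\le\delta$.

Let $\widetilde p$ be the $p$-value computed from $(\widetilde W,\widetilde\xi)$. By (3), the true and resampled label vectors are independent and identically distributed given $\widetilde W$. Hence $\operatorname{pr}(\widetilde p\le\alpha')=\alpha'$. The rejection event is $\{\text{alarm}\}\cup\{\widetilde p\le\alpha'\}$, and its probability lies between $\alpha'$ and $\alpha'+\delta\le\alpha$.

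Now let the distributions be arbitrary, and let $\mu$ be the average of the failure law and the $K$ censoring laws. Associate with a time $t$ the interval $[\mu\{s<t\},\mu\{s\le t\}]$. Independently replace each $X$ by a uniform point in the left half of its interval, and each $C$ by a uniform point in the right half of its interval. The new variables have densities on $[0,1]$ bounded by $2(K+1)$.

Almost surely this transformation preserves strict order. It resolves ties exactly as in Section 2.2, and the quantile function of $\mu$ recovers the original times. The original test is therefore a thinned test on the new data, with horizon $\mu\{s<\tau\}$ and a suitably composed statistic.

Finally, mix each new law with a point mass at infinity of weight $\zeta>0$. The laws become regular, $H_0$ still holds, and every probability changes by at most $2n\zeta$. Let $\zeta\to0$. ∎

### Proof of Proposition 1

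Fix the common survival function $S$ and fix $G_2$. Regard $u_i=G_1(i)$, $i=1,\ldots,I$, as variables, with $u_0=1$ and $u_{I+1}=0$. They range over a set with non-empty interior. A subject in group 1 is seen to fail at $i$ with probability $\operatorname{pr}(X=i)u_i$. It is seen to be censored at $i+1/2$ with probability $S(i)(u_i-u_{i+1})$.

The probability of any given output is thus a polynomial in $(u_1,\ldots,u_I)$ of degree at most $n_1$. If $\xi_j^0=1$, every data set that can produce this output has a group 1 failure at $t_j$. The polynomial is then divisible by $u_{t_j}$.

Exchanging $\xi^0$ and $\xi^b$ leaves the polynomial unchanged. It is therefore divisible by $u_{t_j}$ whenever $\xi_j^b=1$ for some $b$. Unless the polynomial is zero, there are at most $n_1$ such indices $j$. They include every index at which the labels are not all equal. Interchanging the groups gives the bound $n_2$. ∎

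### Proof of Theorem 2

*(a)* Run the reconstruction on the continued process, with $G^*$ computed from $\widetilde G$. Condition on $M$ and on the artificial censoring times. By Lemma 2, failures with true label $k$ have intensity $E_k\lambda_k$. While all groups are active, failures with resampled label $\xi^b_j=k$ have intensity
$$
\Big(\sum_lE_l\lambda_l\Big)\frac{E_k}{E}=E_k\lambda_0 ,
$$
because $\widehat S$ cancels in $E_l/E$.

The breakdown time is a stopping time. Up to that time, a failure labelled $k$ is assigned to a given artificial subject at risk in group $k$ with probability $1/E_k$. That subject therefore fails at rate $\lambda_k$ if $b=0$, and at rate $\lambda_0$ if $b\ge1$. Both rates are non-random given $M$.

After a breakdown, let the artificial subjects still at risk fail independently at these rates, and call the result $\widetilde D_b$. Its intensities are those of independent failure times censored at the given times. Jacod's formula proves (a).

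*(b)* Let $\Omega$ be the event that, for all $k$ and all $t<\tau$,
$$
\Big|\log\frac{\widetilde G_k}{G_k}\Big|\le\varepsilon,\qquad
\Big|\log\frac{R_k}{n_kS_kG_k}\Big|\le\varepsilon,\qquad
V_k\le\max\{q,\ e^{\varepsilon}m_kS_kG_k^*\}, \tag{5}
$$
where $V_k$ refers to $\widetilde D_0$. By (4), $S_kG_k\ge q/n_k\ge e^{-L}$.

Lemma 1 with $h=g_k$, used in both directions, shows that the first condition fails with probability at most $\delta$.

For the second condition, take $h=\lambda_k+g_k$ and stop when the absolute logarithm first reaches or exceeds $\varepsilon$. Before that time $R_k\ge e^{-\varepsilon}n_kS_kG_k\ge q$. Lemma 1 again gives the bound $\delta$.

For the third condition, use (a). Given $M$, the process $V_k$ has the law of $V^\circ\{-\log(S_kG_k^*)\}$, where $V^\circ(s)$ counts how many of $m_k$ independent standard exponential variables exceed $s$. Apply Lemma 1 with $h=1$, $P_1=V^\circ/m_k$ and $P_2(s)=e^{-s}$, stopping when $V^\circ<q$. Summing over $k$ gives the bound $\delta/2$. Hence $\operatorname{pr}(\Omega)\ge1-3\delta$.

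Suppose that $\Omega$ occurs and there is no alarm. Every group is initially active, since $e^{-\varepsilon}n_k\ge m_k\ge q$. While group $k$ is active, (2), (4) and (5) give
$$
E_k\ge e^{-2\varepsilon}R_k\ge e^{-3\varepsilon}n_kS_kG_k\ge e^{4\varepsilon}m_kS_kG_k\ge e^{4\varepsilon}q. \tag{6}
$$
One update multiplies $\widehat S\widehat G_k$ by at least $1-1/q\ge e^{-1/(q-1)}\ge e^{-\varepsilon}$. So no group ever becomes inactive. Also $G_k^*\le e^{2\varepsilon}\widetilde G_k\le e^{3\varepsilon}G_k$. Then (5) and (6) give $V_k\le E_k$, and there is no breakdown.

*(c)* Suppose that $\Omega$ occurs, $Q(\widetilde D_0)>z$, and the test does not reject. Then there is no alarm and $Q_0>z$. Since $p>\alpha'$, at least $\alpha'(B+1)$ indices $b\ge1$ have $Q_b\ge Q_0$. Each of these has $Q(\widetilde D_b)>z$. By Markov's inequality, this event has probability at most $\operatorname{pr}\{Q(\widetilde D_1)>z\}/\alpha'$.

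*(d)* On $\Omega$, if there is no alarm, all groups stay active and $\widehat G=\widetilde G$. Then (2) says that $|\log\{R_k/(n_k\widehat S\widehat G_k)\}|\le\varepsilon$. With (5) this gives $|\log(\widehat S/S_k)|\le3\varepsilon$ for every $k$, contrary to the assumption in (d). So an alarm occurs on $\Omega$. ∎

### Proof of Theorem 3

Write $\pi(G)=\pi_m(a,G)$. The points $(\log G_1,\ldots,\log G_K,\pi(G))$, with $G$ regular, form a subset of the separable metric space $C[0,\tau]^K\times[0,1]$. Choose $G^1,G^2,\ldots$ whose points are dense in this subset. For each $i$, choose a test $\varphi_i$ that, under censoring $G^i$, has level $a$ and power at least $\pi(G^i)-\delta/3$ throughout $\mathcal A$.

Given a path $\widehat G$, call $i$ *feasible* if $G_k^i\le e^{2\varepsilon}\widehat G_k$ on $[0,\tau)$ for all $k$. Each $\widehat G_k$ is a positive step function that equals 1 near zero, so it lies above some regular survival function. By density, a feasible index exists. Let $i^*$ be the smallest feasible index for which $\pi(G^i)$ is within $\delta/3$ of its supremum over feasible indices. This is a measurable function of $\widehat G$.

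Reconstruct with $G^*=G^{i^*}$. Let $Q_b$ be the decision of $\varphi_{i^*}$ on $D_b$, or 0 after a breakdown. Let $\widetilde Q_b$ be the corresponding decision computed from $\widetilde G$ and $\widetilde D_b$.

By Theorem 2(a), $\operatorname{pr}(\widetilde Q_b=1)\le a$ for $b\ge1$, and also for $b=0$ under $H_0$. Together with Theorem 1, this gives the level in (a).

Now let $S\in\mathcal A$ and assume (4). Let $\Omega_1\supseteq\Omega$ be the event that the first condition in (5) holds. It depends only on $\widetilde G$. By density, some $i$ satisfies $|\log(G_k^i/G_k)|\le\varepsilon$ for all $k$, and $\pi(G^i)\ge\pi(G)-\delta/3$. This index is feasible on $\Omega_1$. Theorem 2(a) therefore gives
$$
\operatorname{pr}(\widetilde Q_0=1\mid\widetilde G)\ge\pi(G)-\delta\quad\text{on }\Omega_1 .
$$
Consequently,
$$
\operatorname{pr}(\{\widetilde Q_0=1\}\cap\Omega)\ge\pi(G)-\delta-\operatorname{pr}(\Omega_1^c)-\operatorname{pr}(\Omega_1\setminus\Omega)\ge\pi(G)-4\delta .
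$$
On this event there is an alarm or $Q_0=1$, which proves (a).

On the same event, the thinned test can fail to reject only if $\sum_{b\ge1}\widetilde Q_b\ge\alpha'(B+1)$. This has probability at most $a/\alpha'$, which proves (b). ∎

### Proof of Theorem 4

The range of $r$ forces $m\ge A^4$. We take $A$ sufficiently large throughout.

*Upper bound.* Take $q=\eta m$ and $\varepsilon=\log(1+r/m)/7\ge r/(14m)$. Then (4) holds and $L\le\log(2/\eta)$. By (1), $\delta\le4e^{-2cr^2/m}$ for some $c>0$ depending only on $\eta$. Multiplying a test by $1-\delta/\alpha$ shows that $\pi_m(\alpha-\delta,G)\ge\pi_m(\alpha,G)-\delta/\alpha$. Theorem 3(a) with $a=\alpha-\delta$ now gives
$$
\mathcal L(m,r)\le(4+1/\alpha)\delta\le e^{-cr^2/m}.
$$

*The alternatives for the lower bound.* We use the polynomial encoding of Shamir (1979). Change the time scale so that $\tau=2$. Put
$$
u=\lfloor m/2-r\rfloor,\qquad d=\lfloor0.99u-r\rfloor,\qquad z=r^2/m .
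$$
Let $\nu$ be a large prime. Divide $(1,2)$ into $\nu^2$ equal cells, indexed by $(x,y)\in\mathbb F_\nu^2$.

Under $S^\circ$, the failure time is uniform on $(1,2)$ with probability $0.99$ and is infinite otherwise. For a polynomial $f$ over $\mathbb F_\nu$ of degree less than $d$, define $S^f$ in the same way, using only the cells $(x,f(x))$. Let $\mathcal A$ consist of all pairs $(S^f,S^\circ)$.

Under $G^\gamma$, group 2 is uncensored. In group 1, $C$ is infinite with probability $\gamma$ and is uniform on $(0,1)$ otherwise. The true censoring is $G^{1/2}$. All these laws are regular, and under the true censoring $S_k(\tau)G_k(\tau)\ge1/200$.

*The oracle.* In group 1, let $N_{\rm u}$ be the number of subjects not seen to be censored, and $N_{\rm f}$ the number of observed failures in $(1,2)$. The oracle rejects if either of two rules does.

The first rule rejects if $N_{\rm u}\le u$. Whatever the failure distribution, $N_{\rm u}$ is at least the number of subjects in group 1 with $C=\infty$. By Hoeffding's inequality, this rule has level at most $e^{-2z}\le\alpha/2$.

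The second rule selects at random $d+1$ failures in $(1,2)$ from group 1 and one from group 2, if these are available. It rejects if their cells have distinct first coordinates and some polynomial of degree less than $d$ passes through the first $d+1$ cells but not through the last.

Under $H_0$ the $d+2$ selected cells are exchangeable, because there is no censoring within $(1,2)$. At most one choice of the last cell leads to rejection. Indeed, the polynomials for two different choices would agree at $d$ points, so they would coincide and pass through all the cells. The second rule thus has level at most $1/(d+2)\le\alpha/2$.

Under $\mathcal A$, given $N_{\rm u}$, the count $N_{\rm f}$ is binomial with parameters $N_{\rm u}$ and $0.99$. Since $r\le0.01u$, Chernoff's inequality gives
$$
\operatorname{pr}(N_{\rm u}>u,\ N_{\rm f}\le d)\le\operatorname{pr}\{\mathrm{Bin}(u,0.01)\ge0.01u+r\}\le e^{-r^2/(0.03u)}\le e^{-66z}.
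$$
If $N_{\rm f}>d$, the second rule rejects unless group 2 has no failure, two first coordinates coincide, or the last cell lies on $f$. Hence
$$
\pi_m(\alpha,G^{1/2})\ge1-e^{-66z}-100^{-m}-m^2/\nu. \tag{7}
$$

*Tests that are valid for all censoring distributions.* Let $\psi$ be such a test, based on $m'=m+r$ subjects per group. Let $\mathbb E_\gamma$ denote expectation under $(S^\circ,S^\circ)$ and $G^\gamma$. Choose $\gamma=(d-r)/(0.99m')$. The definitions of $u$ and $d$ give
$$
0\le\frac12-\gamma\le\frac{3.5r+2}{0.99m'}\le\frac{4r}{m'}.
$$
Under $G^\gamma$, the count $N_{\rm f}$ is binomial with mean $d-r$. It exceeds $d$ with probability at most $e^{-2r^2/m'}\le1/4$. Since $\mathbb E_\gamma\psi\le1/2$, the variable $\chi=(1-\psi)I(N_{\rm f}\le d)$ satisfies $\mathbb E_\gamma\chi\ge1/4$.

The likelihood ratio of $\gamma$ to $1/2$ has second moment $\{1+4(1/2-\gamma)^2\}^{m'}\le e^{64z}$ under $\mathbb E_{1/2}$. By the Cauchy–Schwarz inequality and $\chi^2\le\chi$,
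$$
\mathbb E_{1/2}\,\chi\ge e^{-64z}/16 .
$$

Now draw $f$ uniformly at random. Its values at any $d$ distinct points are independent and uniform. The data under $(S^f,S^\circ)$ and $(S^\circ,S^\circ)$ can therefore be coupled to agree whenever $N_{\rm f}\le d$ and the group 1 failures have distinct first coordinates. It follows that for some $f$, the type II error of $\psi$ under $G^{1/2}$ is at least $e^{-64z}/16-m'^2/\nu$.

Combine this with (7) and let $\nu\to\infty$. Since $A^2\le z\le m/A^2$,
$$
\mathcal L(m,r)\ge e^{-64z}/16-e^{-66z}-100^{-m}\ge e^{-65z}.
$$
The final assertion of the theorem follows because $\mathcal L(m,r)$ is non-increasing in $r$. ∎

### Proof of Proposition 2

By contiguity, it suffices to work under the null distribution. Theorem 1 gives $\operatorname{pr}(\text{alarm})\to0$. With probability tending to one, $R_k(\tau)\ge3q/2$ for every $k$. Since $\varepsilon\to0$ and $q\to\infty$, (2) shows that with probability tending to one no group becomes inactive.

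Stop all processes at the first alarm or the first time a group becomes inactive. Then $U_k-U_k^0$ is a martingale. At a discarded failure its jump is at most $n^{-1/2}$ in absolute value, and such failures have intensity at most $2\varepsilon n\lambda$. At a retained failure, by (2), its jump is at most $n^{-1/2}(e^{2\varepsilon}-1)$ in absolute value. Its predictable variation is thus $O(\varepsilon)$. Doob's inequality gives $\sup_t|U(t)-U^0(t)|=o_p(1)$.

Given $W$, the process $U^1$ has independent centered increments bounded by $n^{-1/2}$ in each coordinate. Its covariance at time $t$ is
$$
n^{-1}\sum_{t_j\le t}\{\operatorname{diag}(w_j)-w_jw_j^{\mathsf T}\},\qquad w_{kj}=E_{kj}\Big/\sum_lE_{lj}.
$$
Only $O_p(\varepsilon n)$ failures are discarded, and $w_j$ is within $O(\varepsilon)$ of the vector of risk-set proportions. This covariance is therefore within $O_p(\varepsilon)$ of the usual logrank covariance estimator, which converges in probability to the covariance of $U_\infty(t)$.

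By the functional central limit theorem for independent, uniformly small increments, the conditional distribution function of $\Psi(U^1)$ converges in probability to $H$. The convergence is uniform because $H$ is continuous. As $B\to\infty$, we obtain $p=1-H\{\Psi(U^0)\}+o_p(1)$. Continuity of $\Psi$ and $H$ allows $U^0$ to be replaced by $U$. ∎

### Proof of Proposition 3

The fraction at risk at $t$ is the fraction with $T^0<t$ minus the fraction with $T<t$. Each group thus involves four empirical distribution functions: two for the subjects set aside and two for the others. Each is based on at least $n_0$ observations.

The empirical distribution function of $N$ independent, identically distributed observations deviates somewhere from the true one by more than $v$ with probability at most $2e^{-2Nv^2}$ (Massart, 1990). Take $v=\kappa/4$. Outside an event of probability at most $8Ke^{-n_0\kappa^2/8}=\delta$, the two fractions at risk in each group differ by at most $\kappa$ at all times. In that case there is no alarm.

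Condition on the subjects set aside, so that the exposures are fixed. Continue the retained failures after an alarm, as was done before Lemma 2. They have deterministic intensities $E_k\lambda_k$, so by Jacod's formula they form independent Poisson processes. Given the pooled times, the labels are independent with probabilities (3). The size bounds follow as in the proof of Theorem 1. ∎
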